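\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\lag}{lag}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Determinizability of visibly pushdown transducers is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Visibly pushdown transducers translate nested words into words in one pass,
  pushing on opening tags and popping on closing ones. A functional such
  transducer need not be equivalent to a deterministic one, and Filiot, Gauwin,
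  Reynier and Servais asked whether this property is decidable. We give
  necessary and sufficient conditions for it, extending Choffrut's theorem for
  finite transducers, and show that they can be tested in coNP. The
  deterministic transducer is obtained by taking left-gcds in the monoid of
  lengths, one stack level at a time, and then recovering the output letters
  through periodicity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{transducer} is an automaton that writes an output word while it reads
its input. When the input is nested, as XML documents and traces of recursive
programs are, the natural one-pass model is the \emph{visibly pushdown
transducer} \cite{FRRST18}. It pushes a symbol on each opening tag, or
\emph{call}, pops one on each closing tag, or \emph{return}, and leaves its stack
alone on \emph{internal} letters.

Many functions are easiest to specify with a transducer that guesses something
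about the rest of its input. Only a deterministic transducer, however, can be run
on a stream without buffering its output. One would therefore like to know
whether a given function is \emph{determinizable}, that is, computed by some
deterministic transducer, which may append a last word when the input ends.

\paragraph*{Determinization of finite transducers.}

Without a stack this problem was solved by Choffrut \cite{Cho77}. After reading
$u$, a transducer for a function $f$ can safely have written the longest common
prefix $\Lambda(u)$ of all the words $f(uv)$, and nothing more. The function is
determinizable exactly when no run that can still accept gets more than a bounded
number of letters ahead of $\Lambda(u)$. The deterministic transducer then writes
$\Lambda(u)$ and keeps the remainders in its state.

Aristote \cite{Ari25} studies this normalization with the output monoid as a
parameter, as Gerdjikov \cite{Ger18} had done for minimization. The longest common
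prefix becomes a greatest common left-divisor, or \emph{left-gcd}, and splitting
a function into its left-gcd and a reduced part gives a canonical transducer over
a large class of monoids. In $(\N,+)$, for example, the left-gcd is the minimum.
We take similar minima of output lengths below, and borrow the term left-gcd
from that work.

\paragraph*{Transducers with a stack.}

Take a call $c$, a return $r$ and internal letters $a$ and $b$. For $z \in
\{a,b\}^*$ let $\bar z$ be its copy over the output alphabet $\{\alpha,\beta\}$,
and consider
\begin{equation}
  \label{eq:example}
  f(c^n a z r^n) = \alpha^n \bar z, \qquad f(c^n b r^n) = \alpha^{2n}.
\end{equation}
A transducer for $f$ guesses which case applies, and accordingly writes $\alpha$
or $\alpha^2$ on each call. As $\Lambda(c^n) = \alpha^n$, the second run gets
arbitrarily far ahead. Moreover no transducer can write $\Lambda$, which grows by
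$n$ letters when $b$ is read. Yet $f$ is determinizable: write one $\alpha$ on
each call and, if $b$ was read, one more on each return. The first half of this
output has to be written early, because $z$ may follow, and the second half has
to be written late.

Filiot, Gauwin, Reynier and Servais \cite{FGRS19} introduced a \emph{matched
twinning property}, decidable in coNP, under which a function can be evaluated
with memory depending only on the current nesting depth. They observed that it is
strictly weaker than determinizability, and left open whether the latter is
decidable. As far as we know the question has remained open since. Determinization
has meanwhile been decided for weighted automata over number fields \cite{BS23}
and over the tropical semiring \cite{AAS26}, and studied for group-weighted tree
automata \cite{DFS21}. Those results concern weights that commute, whereas here
the order of the output letters matters:

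\begin{lem}
  \label{lem:naive}
  Take two calls $c_0$ and $c_1$, and for $x \in \{c_0,c_1\}^n$ let $\bar x$ be
  its copy over $\{\alpha,\beta\}$. Set $f_1(x a r^n) = \alpha^n$, $f_2(x a r^n)
  = \bar x$ and $f_1(x b r^n) = f_2(x b r^n) = \varepsilon$. The outputs of $f_1$
  and $f_2$ have the same lengths, and so do their left-gcds. But $f_1$ is
  determinizable and $f_2$ is not.
\end{lem}
\begin{proof}
  For both functions $\Lambda$ is empty until $a$ is read, and is the whole
  output afterwards. To compute $f_1$, write $\alpha$ on each return if $a$ was
  read.

  A deterministic transducer for $f_2$ writes nothing on $x$. Choose $x \neq x'$
  of the same length $n$ that lead to the same state. After either of them it
  writes the same word $\theta$ on $c_0^k a r^k$, and then finishes with a number
  of letters bounded independently of $k$. For large $k$, $\theta$ is thus a
  common prefix of $\bar x \alpha^k$ and $\bar x' \alpha^k$ of length at least
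  $n$, a contradiction.
\end{proof}

The difference is that $\alpha^n$ is periodic, so that it can be written in any
order. Periodicity is known to play this role when two-way transducers are made
one-way \cite{FGRS13} and when linear tree-to-word transducers are compared
\cite{BP16}. We show that, for determinization, it is the only way around
Choffrut's condition.

\paragraph*{Structure and contributions.}

Section~\ref{sec:background} gathers the facts we need on nested words and on
periodic words. In Section~\ref{sec:main} we state two conditions on a transducer
and prove them necessary (Section~\ref{sec:lags}). To prove them sufficient we
first decide \emph{how many} letters to write at each step, by normalizing in
$(\N,+)$ (Section~\ref{sec:lengths}), and then \emph{which} letters these are
(Section~\ref{sec:words}). Section~\ref{sec:decision} gives the decision
procedure.

Our results are:
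\begin{itemize}
\item a characterization of the determinizable functional visibly pushdown
  transducers (Theorem~\ref{thm:characterization});
\item a proof that determinizability is decidable, in coNP, and that a
  deterministic transducer can be computed when there is one
  (Theorem~\ref{thm:decision});
\item the same for inputs with unmatched calls and returns, and for transducers
  that may not append a last word (Corollary~\ref{cor:variants}).
\end{itemize}

\section{Regular sets of nested words and periodic words}
\label{sec:background}

We recall results of Alur and Madhusudan \cite{AM09} and of Fine and Wilf
\cite{FW65}, and add one lemma to each. Inputs are written with Latin letters and
outputs with Greek ones, the empty words being $e$ and $\varepsilon$.

\subsection{Nested words}

The finite input alphabet is partitioned into calls, returns and internal
letters.

\begin{defi}[hedge, prefix]
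  The \emph{hedges} form the least set of words that contains $e$ and the
  internal letters, and is closed under concatenation and under $h \mapsto chr$
  for $c$ a call and $r$ a return. A \emph{prefix} is an input word that can be
  extended to a hedge. It factors uniquely as
  \begin{equation}
    \label{eq:levels}
    u = h_0 c_1 h_1 \cdots c_n h_n
  \end{equation}
  with hedges $h_j$ and \emph{pending} calls $c_j$, and $n$ is its \emph{height}.
  We set $u_0 = e$ and $u_j = h_0 c_1 \cdots h_{j-1} c_j$.
\end{defi}

We write $u_{\le t}$ and $u_{<t}$ for the first $t$ and the first $t-1$ letters of
$u$. A \emph{decorated prefix} carries on each position an additional label from a
finite set. Decorations will encode runs and marked positions.

A \emph{visibly pushdown automaton} has finitely many states and stack symbols.
Each of its transitions reads one letter; it pushes one symbol if this letter is a
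call, pops one if it is a return, and ignores the stack otherwise. The automaton
accepts a prefix when it can read it from an initial state with empty stack to a
final state. A set of decorated prefixes accepted in this way is called
\emph{regular}.

\begin{thm}[\cite{AM09}]
  \label{thm:AM}
  A set of decorated prefixes is regular if and only if it is definable in
  monadic second-order logic (MSO) with the order and the relation matching calls
  with returns. Regular sets are accepted by deterministic visibly pushdown
  automata, and the prefixes of the words of a regular set form a regular set.
\end{thm}

\subsection{Counts}

\begin{defi}[count]
  A \emph{count} on a regular set $L$ is a function $\varphi(u) = \sum_p
  \varphi(u,p)$, where $p$ ranges over the positions of $u \in L$. The
  \emph{weights} $\varphi(u,p)$ must range over a finite subset of $\Z$, and the
  pairs $(u,p)$ of each given weight must form a regular set.
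\end{defi}

\begin{exa}
  If the decoration encodes a run of a transducer and two positions, the number
  of letters that the run writes between these positions is a count. Sums and
  differences of counts are counts.
\end{exa}

\begin{lem}
  \label{lem:counts}
  Let $\varphi$ be a count on $L$.
  \begin{enumerate}
  \item Suppose that, for each $n$, $\varphi$ is bounded on the words of height
    $n$. Then the total weight of a hedge occurring as a factor of a word of $L$
    is bounded by one constant.
  \item If $\varphi$ is bounded, then each set $\varphi^{-1}(k)$ is regular.
  \end{enumerate}
\end{lem}
\begin{proof}
  Add the weights to the decoration, and take an automaton for the resulting
  regular set.

  (1) Suppose that some accepting run reads a hedge $h$ from a state $q$ to a
  state $q'$. Fix one such run for the pair $(q,q')$, say on $xhy$. For any
  decorated hedge $h'$ leading from $q$ to $q'$, the word $xh'y$ is accepted and
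  has the same height as $xhy$. This bounds the weight of $h'$, and there are
  finitely many pairs $(q,q')$.

  (2) The weights of the words $u_j$, for $u \in L$, are bounded too. Indeed,
  what follows $u_j$ never pops a symbol pushed by $u_j$. It can thus be replaced
  by a fixed word depending only on the state reached after $u_j$. Now label each
  position $t$ with the weight of the longest hedge that is a suffix of $u_{\le
  t}$, and each pending call $c_j$ with the weight of $u_j$. These labels are
  bounded. An MSO formula can guess them, check them using the matching relation,
  and read off $\varphi(u)$.
\end{proof}

\subsection{Periodic words}

An output word $\omega$ has \emph{period} $d \ge 1$ when $\omega[i] = \omega[i+d]$
whenever both letters exist. We use the theorem of Fine and Wilf in the following
form: \emph{if a word has period $d$, and has a factor of length at least $d+d'$
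with period $d'$, then the whole word has period $\gcd(d,d')$.}

\begin{defi}[quasi-periodicity]
  A word is \emph{$(C,d)$-periodic} when it has period $d$ once its first $C$ and
  last $C$ letters are removed. A language is \emph{quasi-periodic} when there are
  $C$ and $d$ such that all its words are $(C,d)$-periodic.
\end{defi}

\begin{lem}
  \label{lem:period}
  From a context-free grammar one can compute in polynomial time a number $d_0$,
  written in binary, with the following property. If the generated language is
  quasi-periodic, then for some $C_0$ all its words are $(C_0,d_0)$-periodic.
\end{lem}
\begin{proof}
  Put the grammar in reduced Chomsky normal form. For each recursive nonterminal
  $X$, take a derivation $X \Rightarrow^+ \xi_X X \upsilon_X$ that follows a
  shortest cycle and uses shortest words on the sides. The lengths of $\xi_X$ and
  $\upsilon_X$ are computable in polynomial time. Let $d_X$ be one of them that is
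  not zero, and let $d_0 = \prod_X d_X$.

  Suppose that all the words of the language are $(C,d)$-periodic, and call
  \emph{interior} of a word what remains after removing $C$ letters at each end.
  Every long enough word $\omega$ has a derivation containing some $X
  \Rightarrow^+ \xi X \upsilon$ with $\max(|\xi|,|\upsilon|) \ge 2C+2d$. Insert $k$
  copies of the chosen derivation for $X$ just below it, and call the resulting
  word $\omega'$. For large $k$, the interior of $\omega'$ has period $g =
  \gcd(d,d_X)$ by Fine and Wilf's theorem. The interior of the longer of $\xi$ and
  $\upsilon$ has length at least $2d$, and is a factor of the interiors of both
  $\omega$ and $\omega'$. So the interior of $\omega$ also has period $g$, hence
  period $d_0$. The short words are covered by taking $C_0$ large.
\end{proof}

\section{Visibly pushdown transducers and their schedules}
\label{sec:main}

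\subsection{Transducers}

\begin{defi}[visibly pushdown transducer]
  A \emph{visibly pushdown transducer} is a visibly pushdown automaton whose
  transitions and final states are labelled with words over a finite output
  alphabet $\Sigma$. A \emph{path} is a sequence of consecutive transitions, and
  its output is the concatenation of their labels. A \emph{run} is a path from an
  initial state with empty stack. It is \emph{accepting} if it reads a hedge and
  ends in a final state, whose label is then appended to give its \emph{result}.

  The transducer is \emph{functional} when all the accepting runs on a given
  hedge have the same result. It then computes a partial function from hedges to
  $\Sigma^*$. It is \emph{deterministic} when it has one initial state, and each
  transition is determined by its source, its letter and, for a return, the symbol
  it pops.
\end{defi}

For a run $\rho$, we write $\out(\rho)$ for its output (without the label of any
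final state) and $|\rho|$ for the length of this output. We write $|\rho|_x$ for
the number of letters written while a factor $x$ of the input is read.

It is convenient to let each state predict where the current level of the stack
will end. This is a form of trimming \cite{CRT15}.

\begin{defi}[guided transducer]
  A transducer is \emph{guided} when each state $s$ has a \emph{target} state
  $\hat s$ such that:
  \begin{itemize}
  \item some path reads a hedge from $s$ to $\hat s$;
  \item the targets of initial states are final, and internal transitions
    preserve targets;
  \item each stack symbol is pushed by exactly one transition, say from $s$ to
    $s'$, and is popped by exactly one transition, which goes from $\hat s'$ to a
    state with target $\hat s$.
  \end{itemize}
\end{defi}

\begin{lem}
  \label{lem:guided}
  Every transducer can be turned in polynomial time into an equivalent guided
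  one.
\end{lem}
\begin{proof}
  The new states are the pairs $(p,q)$ such that some hedge leads from $p$ to $q$,
  and the target of $(p,q)$ is $(q,q)$. Such a pair is initial if $p$ is initial
  and $q$ is final, and it is final if $p = q$ is final. Internal transitions act
  on the first component. Consider a call transition from $p$ to $p'$ and a return
  transition from $q'$ to $p''$ with the same stack symbol. For each $q$ such that
  $(p',q')$ and $(p'',q)$ are states, we create a new stack symbol, pushed from
  $(p,q)$ to $(p',q')$ and popped from $(q',q')$ to $(p'',q)$. Letters and labels
  are inherited. Accepting runs project to accepting runs, and every accepting run
  of the original transducer lifts.
\end{proof}

In a guided transducer, reading a hedge preserves the target. If a call enters a
state $s$, the matching return can only leave $\hat s$. If a path reads a prefix
$x$ from $s$ to $s'$, then some path from $\hat s'$ to $\hat s$ pops exactly what
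$x$ pushed. In particular, \emph{every run on a prefix of height $n$ extends to an
accepting run with $O(n+1)$ more output letters.}

From now on $\T$ is a guided functional transducer computing a function $f$ with
non-empty domain. We write $P$ for the regular set of prefixes of words of $\dom
f$. These are exactly the prefixes on which $\T$ has a run.

\subsection{Lags and rigid runs}
\label{sec:lags}

\begin{defi}[lag]
  For $u \in P$, let $\Lambda(u)$ be the longest common prefix of the words
  $f(uv)$ with $uv \in \dom f$, and let $\ell(u)$ be its length. The \emph{lag} of
  a run $\rho$ on $u$ is $\lag(\rho) = |\rho| - \ell(u)$.
\end{defi}

The function $\ell$ does not decrease when $u$ is extended. Since $\rho$ extends
to an accepting run, one of the words $\out(\rho)$ and $\Lambda(u)$ is a prefix of
the other, and $\lag(\rho) \ge -O(n+1)$ at height $n$.

\begin{defi}[rigidity]
  Let $O(s)$ be the set of outputs of the paths that read a hedge from $s$ to
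  $\hat s$. The state $s$ is \emph{rigid} when $O(s)$ is not quasi-periodic. A run
  is \emph{rigid} when each of its pending calls enters a rigid state.
\end{defi}

In particular every run on a hedge is rigid. Our two conditions are the following.
\begin{itemize}
\item[(H)] For each $n$, the lags of the runs on prefixes of height $n$ are
  bounded above.
\item[(R)] The lags of the rigid runs are bounded above.
\end{itemize}
Without calls, both reduce to Choffrut's condition.

\begin{exa}
  In \eqref{eq:example}, the run on $c^n$ that expects $a$ is rigid and has lag
  $0$. The run that expects $b$ has lag $n$, but it is not rigid for $n \ge 1$.
  For the function $f_2$ of Lemma~\ref{lem:naive}, the run that copies the calls
  is rigid and has lag $n$, so (R) fails although (H) holds.
\end{exa}

We will cut prefixes as follows. Suppose that two paths read the same prefix
\eqref{eq:levels}, and let $z_j$ be the pair of their states just after $c_j$. If
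$1 \le i \le j$ and $z_i = z_j$, we call the factor $h_i c_{i+1} \cdots h_{j-1}
c_j$ a \emph{loop} at $z_i$. Start from $i = 1$, jump to the last $j$ such that
$z_j = z_i$, and start again from $j+1$. This cuts the prefix into disjoint loops
and a \emph{remainder}. The number of hedges and calls in the remainder is bounded
in terms of the number of pairs of states.

\begin{prop}
  \label{prop:necessary}
  If $f$ is determinizable then \textup{(H)} and \textup{(R)} hold.
\end{prop}
\begin{proof}
  Let $\D$ be a deterministic transducer for $f$. Given a run of $\T$ on $u \in
  P$, call \emph{gain} of a factor of $u$ the number of letters $\T$ writes on it
  minus the number $\D$ writes on it. The output of $\D$ on $u$ is a prefix of
  $\Lambda(u)$, so the lag of the run is at most the gain of $u$.

  The gain of a hedge only depends on the pairs of states before and after it.
  Indeed, take two hedges with the same pairs. Put them after the same runs of
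  $\T$ and $\D$, and complete the run of $\T$ in the same way. Both inputs are
  accepted by $\D$, the two transducers have equal results on each of them, and
  their outputs outside the hedges are unchanged. So the two gains are equal.
  Gains of hedges are therefore bounded, which proves (H).

  For (R), it is now enough to show that a loop $x$ at a pair $(s,q)$ can have
  positive gain only if $s$ is not rigid. Let $u'$ be the input before $x$, and
  let $\xi$ and $\xi'$ be the outputs of $\T$ and $\D$ on $x$, with $|\xi| >
  |\xi'|$. Choose a path on a word $y$ from $\hat s$ to $\hat s$ that pops what $x$
  pushed. Choose also a word $w$ that leads $\T$ to acceptance from $\hat s$ with
  the stack it has after $u'$. Let $\nu \in O(s)$ be the output of a path on a
  hedge $v$. For all $k$,
  \[
    f(u' x^k v y^k w) = \pi \xi^k \nu \upsilon^k \sigma
  \]
  for some words $\pi$, $\upsilon$ and $\sigma$ that depend on neither $k$ nor $v$.

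  On the same input, $\D$ is in state $q$ after each copy of $x$, and each copy
  pushes the same symbols. So the state of $\D$ after $v$ does not depend on $k$,
  and its states between the copies of $y$ form an ultimately periodic sequence.
  Its result is thus $\pi' \xi'^k \nu' \theta_k \sigma_k$, where $\pi'$ and $\nu'$
  do not depend on $k$, the words $\theta_k$ are prefixes of a single word that is
  finite or ultimately periodic, and $|\sigma_k| \le C$ for a constant $C$ that
  depends on neither $k$ nor $v$.

  We may assume $|\nu| > C$. Let $\nu^\circ$ be $\nu$ without its last $C$ letters.
  Since $|\xi| > |\xi'|$, for every $j$ there is a $k$ such that the periodic part
  of $\theta_k$ covers the factor $\xi^j \nu^\circ$. For large $j$, Fine and Wilf's
  theorem shows that this factor has period $|\xi|$. All the words of $O(s)$ are
  therefore $(C,|\xi|)$-periodic.
\end{proof}

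\subsection{Left-gcds in the monoid of lengths}
\label{sec:lengths}

In the rest of Section~\ref{sec:main} we assume (H) and (R). We write $a \lesssim
b$ when $a \le b + C$ for a constant $C$ that depends only on $\T$, and $a \approx
b$ when $a \lesssim b \lesssim a$. We first compare the lengths of different runs.

\begin{lem}
  \label{lem:hedges}
  If $\rho$ and $\rho'$ are runs on $uh$ and $h$ is a hedge, then $|\rho|_h
  \approx |\rho'|_h$.
\end{lem}
\begin{proof}
  For each pair of states that two runs can reach on a common prefix, fix one
  such prefix and two such runs. Replace $u$, and the parts of $\rho$ and $\rho'$
  that read it, by those fixed for their pair of states. The height is now
  bounded. The two lags are thus bounded above by (H), and they are also bounded
  below.
\end{proof}

\begin{lem}
  \label{lem:rigid}
  \leavevmode
  \begin{enumerate}
  \item If $\rho$ and $\rho'$ are rigid runs on the same prefix, then $|\rho|
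    \approx |\rho'|$.
  \item Let $x = h_0 c_1 \cdots h_{n-1} c_n$ and $y = r_n h'_{n-1} \cdots r_1
    h'_0$, where the $c_j$ are calls, the $r_j$ are returns, and the $h_j$ and
    $h'_j$ are hedges. Let $v$ be a hedge. If $\rho'$ is a rigid run on $ux$ and
    $\rho$ is any run on $uxvy$, then $|\rho'|_x \lesssim |\rho|_x + |\rho|_y$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Cut the common prefix in case (1), and $x$ in case (2), into loops and a
  remainder. By Lemma~\ref{lem:hedges} the two runs write the same number of
  letters on the remainder, up to a constant. Consider a loop $\tilde x$ on which
  $\rho$ goes from $s$ to $s$ with output $\xi$, and $\rho'$ has output $\xi'$. Let
  $u'$ be the input before it, on which the outputs are $\pi$ and $\pi'$. Repeating
  the loop in $\rho'$ gives a rigid run on $u' \tilde x^k$. By (R) there is thus a
  constant $C$ such that, for all $k$,
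  \begin{equation}
    \label{eq:pump}
    \pi' \xi'^k \text{ without its last $C$ letters is a prefix of } \Lambda(u'
    \tilde x^k).
  \end{equation}

  (1) Suppose that $|\xi'| > |\xi|$, and let $\nu \in O(s)$. Some extension of $u'
  \tilde x^k$ has an image that starts with $\pi \xi^k \nu$. For large $k$ this
  word is shorter than the word in \eqref{eq:pump}, so it is a prefix of $\pi'
  \xi'^k$. Hence $\nu$ is $(|\pi'|,|\xi'|)$-periodic, which contradicts the
  rigidity of $s$. So $|\xi'| \le |\xi|$ for every loop, and $|\rho'| \lesssim
  |\rho|$. The other inequality is symmetric.

  (2) Say that $\tilde x = h_i c_{i+1} \cdots h_{j-1} c_j$, and let $\tilde y = r_j
  h'_{j-1} \cdots r_{i+1} h'_i$. The run $\rho$ is in state $\hat s$ just before
  $r_j$ and just before $r_i$. It thus reads $\tilde y$ from $\hat s$ to $\hat s$,
  popping what $\tilde x$ pushed. Repeating both $\tilde x$ and $\tilde y$ gives
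  extensions of $u' \tilde x^k$ whose images have length $k(|\xi| + |\rho|_{\tilde
  y}) + O(1)$. Then \eqref{eq:pump} forces $|\xi'| \le |\xi| + |\rho|_{\tilde y}$.
  The factors $\tilde y$ of different loops are disjoint, so these inequalities can
  be summed.
\end{proof}

We can now normalize in $(\N,+)$.

\begin{defi}[left-gcds of lengths]
  For a hedge $h$ with $uh \in P$, let $\kappa(u,h)$ be the minimum of $|\rho|_h$
  over the runs $\rho$ on $uh$. A prefix $u$ is \emph{tight} when it has a rigid
  run, and $\mu(u)$ is then the minimum of $|\rho|$ over its rigid runs. For $u \in
  P$ factored as in \eqref{eq:levels}, let $m = m(u)$ be the largest index such
  that $u_m$ is tight, and set
  \[
    \lambda_0(u) = \mu(u_m) + \sum_{j=m}^{n} \kappa(u_j,h_j).
  \]
\end{defi}

Note that $u_0$ is tight, and that $u_j$ is tight exactly when $j \le m(u)$. So
$\lambda_0$ takes a single left-gcd over all the levels that some rigid run has
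opened. Above them it takes one left-gcd per level and ignores the calls.

\begin{defi}[schedule]
  A function $\lambda \colon P \to \Z$ is \emph{regular} when $\lambda(e) = 0$, its
  \emph{increments} $\lambda(ua) - \lambda(u)$ take finitely many values, and the
  words $ua$ with each given increment form a regular set. It is a \emph{schedule}
  when moreover its increments are non-negative. It is \emph{faithful} when
  $\lambda(u) \approx |\rho|$ for every rigid run $\rho$ on $u$.
\end{defi}

A regular function is in particular a count.

\begin{lem}
  \label{lem:regular}
  The function $\lambda_0$ is regular and faithful. For each $n$, $\lambda_0 -
  \ell$ is bounded above on the prefixes of height $n$.
\end{lem}
\begin{proof}
  If $\rho$ is a rigid run on $u$ then $m(u) = n$, and $\lambda_0(u) \approx
  |\rho|$ by Lemmas~\ref{lem:hedges} and~\ref{lem:rigid}(1). If $\rho$ is any run
  on $u$, Lemma~\ref{lem:hedges} applied to each level gives $\lambda_0(u) \le
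  |\rho| + O(n+1)$. The last claim then follows from (H).

  It remains to study the increments. When $a$ is a return we write $h = h_{n-1}
  c_n h_n a$. The increment $\lambda_0(ua) - \lambda_0(u)$ equals
  \[
    \begin{array}{ll}
      \kappa(u_n,h_n a) - \kappa(u_n,h_n) & \text{$a$ internal;} \\[2pt]
      0 & \text{$a$ a call, $ua$ not tight;} \\[2pt]
      \mu(ua) - \mu(u_n) - \kappa(u_n,h_n) & \text{$a$ a call, $ua$ tight;} \\[2pt]
      \kappa(u_{n-1},h) - \kappa(u_{n-1},h_{n-1}) - \kappa(u_n,h_n)
        & \text{$a$ a return, $u_n$ not tight;} \\[2pt]
      \kappa(u_{n-1},h) + \mu(u_{n-1}) - \mu(u_n) - \kappa(u_n,h_n)
        & \text{$a$ a return, $u_n$ tight.}
    \end{array}
  \]
  By the same two lemmas, each term of the first four expressions can be measured,
  up to a constant, along a single run on $ua$, chosen rigid for the third
  expression. These four expressions are thus bounded, whether or not $u_n$ is
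  tight. The fifth is the fourth minus the increment at $c_n$.

  Tightness is expressible in MSO. So is the fact that a given run attains one of
  the minima above. Indeed its difference with any competing run is a bounded
  count, whose sign is definable by Lemma~\ref{lem:counts}(2). Decorate $ua$ with
  runs attaining the at most four minima involved. The increment is then itself a
  bounded count, and the same lemma applies again.
\end{proof}

The function $\lambda_0$ may decrease, but never by much in total:

\begin{lem}
  \label{lem:monotone}
  If $u$ is a prefix of $u' \in P$, then $\lambda_0(u) \lesssim \lambda_0(u')$.
\end{lem}
\begin{proof}
  Factor $u$ as in \eqref{eq:levels} and let $m = m(u)$. Let $k$ be the least
  height of a prefix of $u'$ that extends $u$, and let $u''$ be the longest prefix
  of $u'$ of height $k$. Then $u'' = u_k h$ for a hedge $h$ that starts with $h_k
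  c_{k+1} \cdots c_n h_n$. Let $\rho$ be a run on $u''$ with $|\rho|_h =
  \kappa(u_k,h)$.

  We first show that $\lambda_0(u) \lesssim \lambda_0(u'')$. If $m \le k$ then
  $m(u'') = m$, and the inequality follows from $|\rho|_h \ge \sum_{j=k}^n
  \kappa(u_j,h_j)$. Suppose that $m > k$, so that $\lambda_0(u'') = \mu(u_k) +
  |\rho|_h$. Write $h = xvy$, where $u_k x = u_m$ and $v$ is the hedge between
  $c_m$ and its matching return. Let $\rho'$ be a rigid run on $u_m$. Its
  restriction to $u_k$ is rigid, so Lemma~\ref{lem:rigid} gives
  \[
    \mu(u_m) \le |\rho'| \approx \mu(u_k) + |\rho'|_x \lesssim \mu(u_k) +
    |\rho|_x + |\rho|_y.
  \]
  We conclude by adding the inequality $\sum_{j=m}^n \kappa(u_j,h_j) \le
  |\rho|_v$.

  We then show that $\lambda_0(u'') \lesssim \lambda_0(u')$. Let $m' = m(u')$. If
  $m' \le k$, then $\lambda_0(u')$ is $\lambda_0(u'')$ plus non-negative terms.
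  Otherwise $\lambda_0(u') \ge \mu(u'_{m'}) = |\rho'|$ for some rigid run $\rho'$
  on $u'_{m'}$. Its restriction to $u''$ is rigid, so $\lambda_0(u'') \approx
  |\rho'|_{u''} \le |\rho'|$.
\end{proof}

\begin{cor}
  \label{cor:schedule}
  There is a faithful schedule $\lambda_1$ such that, for each $n$, $\lambda_1 -
  \ell$ is bounded above on the prefixes of height $n$.
\end{cor}
\begin{proof}
  Let $\lambda_1(u) = \max_t \lambda_0(u_{\le t})$. By Lemma~\ref{lem:monotone} the
  difference $\lambda_1 - \lambda_0$ is bounded, so a finite automaton can maintain
  it from the increments of $\lambda_0$. The claims then follow from
  Lemma~\ref{lem:regular}.
\end{proof}

\subsection{From lengths back to words}
\label{sec:words}

A schedule says how many letters to write. When it is faithful, an automaton can
also work out which letters these are. Let $\$$ be a new letter, and write
$f(w)[i] = \$$ when $i > |f(w)|$.

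\begin{lem}
  \label{lem:letters}
  Let $\lambda$ be a faithful schedule, $j \ge 1$ and $\beta \in \Sigma \cup
  \{\$\}$. Consider the pairs $(u,p)$, with $p$ a position of $u$, such that
  \[
    f(uv)[\lambda(u_{<p}) + j] = \beta \quad \text{for some $v$ with } uv \in
    \dom f.
  \]
  They form a regular set $L_{j,\beta}$.
\end{lem}
\begin{proof}
  By the closure under prefixes in Theorem~\ref{thm:AM}, it is enough to define in
  MSO the letter $f(w)[i]$, where $w \in \dom f$, $p$ is a marked position of $w$,
  and $i = \lambda(w_{<p}) + j$.

  Decorate $w$ with an accepting run $\rho$. Call $t \in \{0,\ldots,|w|\}$ a
  \emph{checkpoint} when the restriction of $\rho$ to $w_{\le t}$ is rigid, and let
  $o(t)$ be the length of the output of this restriction. Both $0$ and $|w|$ are
  checkpoints. Between two consecutive checkpoints, $\rho$ either takes a single
  transition, or reads a factor $chr$ whose call enters a state $s$ that is not
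  rigid. In the second case its output on $h$ belongs to $O(s)$. There are thus
  constants $C$ and $d$ such that the \emph{block} written between two consecutive
  checkpoints is always $(C,d)$-periodic.

  For a checkpoint $t$ we have
  \[
    i - o(t) = j + \bigl(\lambda(w_{<p}) - \lambda(w_{\le t})\bigr) +
    \bigl(\lambda(w_{\le t}) - o(t)\bigr).
  \]
  The last term is a bounded count by faithfulness, so its value is definable by
  Lemma~\ref{lem:counts}(2). Up to its sign, the middle term is a sum of
  non-negative increments over an interval. An MSO formula can therefore compare
  $i - o(t)$ with any constant, and find its residue modulo $d$.

  If $i > o(|w|)$, then $i - o(|w|)$ is bounded, and $f(w)[i]$ is read off the
  label of the last state. Otherwise the formula finds the consecutive checkpoints
  $t$ and $t'$ such that $o(t) < i \le o(t')$. If $i$ is among the first $C$ or the
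  last $C$ positions of this block, the formula knows which one it is. If not,
  $f(w)[i]$ equals the letter of the block whose offset lies in $\{C+1,\ldots,C+d\}$
  and is congruent to $i - o(t)$ modulo $d$. The first $C+d$ and the last $C$
  letters of a block are definable from $\rho$.
\end{proof}

The schedule $\lambda_1$ may still ask for letters that the input has not yet
determined, that is, it may exceed $\ell$. We show that each level of the stack
contributes only a bounded amount to this excess, and then withhold that amount.

\begin{lem}
  \label{lem:excess}
  There is a constant $K$ such that, whenever $h$ is a hedge and $uh \in P$,
  \[
    \lambda_1(uh) \le \max\bigl(\lambda_1(u), \ell(uh)\bigr) + K.
  \]
\end{lem}
\begin{proof}
  Call a position $p$ of $x \in P$ \emph{premature} when $\lambda_1(x_{<p}) >
  \ell(x)$. This is a regular property of $(x,p)$. Indeed, $i > \ell(x)$ holds
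  exactly when, for some $i' \le i$, the letter $f(xv)[i']$ takes the value $\$$ or
  takes two different values as $v$ varies. So $p$ is premature exactly when there
  are $p' < p$ and $j \ge 1$, with $j$ at most the increment at $p'$, such that
  $(x,p')$ belongs to $L_{j,\$}$ or to two different sets $L_{j,\beta}$.

  Give each premature position its increment as a weight, and give the other
  positions weight $0$. The premature positions form a suffix of $x$, so this count
  lies between $0$ and $\max(0, \lambda_1(x) - \ell(x))$. It is thus bounded at each
  height, by Corollary~\ref{cor:schedule}. By Lemma~\ref{lem:counts}(1), the weight
  of the hedge $h$ in $x = uh$ is then bounded by a constant. This weight is at
  least $\lambda_1(uh) - \max(\lambda_1(u), \ell(uh)) - M$, where $M$ is the largest
  increment of $\lambda_1$.
\end{proof}

\begin{prop}
  \label{prop:safe}
  There is a faithful schedule $\lambda$ such that $\lambda \le \ell$.
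\end{prop}
\begin{proof}
  Let $K' = K + M$, with $K$ and $M$ as above. For $u \in P$ factored as in
  \eqref{eq:levels}, write $m = m(u)$ and $a_j = \lambda_1(u_j h_j)$, and set
  \[
    \lambda_2(u) = \lambda_1(u) - \sum_{j=m+1}^{n} \min(K', a_j - a_{j-1}).
  \]
  If $u$ has a rigid run the sum is empty, so $\lambda_2$ is faithful.

  Reading a letter changes at most the last two terms of the sum, or adds one term.
  These terms are bounded, and they are definable in MSO as truncated sums of
  non-negative increments. So $\lambda_2$ is regular. Let $\delta$ be the increment
  of $\lambda_1$ on this letter. On an internal letter or a call, the sum grows by
  at most $\delta$. On a return, the sum stays empty, or loses its only term, or has
  its last two terms $\min(K',b)$ and $\min(K',b')$ replaced by $\min(K',
  b+b'+\delta)$. It again grows by at most $\delta$. So $\lambda_2$ is a schedule.

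  We claim that $\lambda_2(u) \lesssim \ell(u)$. Write $b_j = \max(0, a_j -
  \ell(u))$. Since $u_m$ is tight, faithfulness and (R) give $\lambda_1(u_m)
  \lesssim \ell(u_m) \le \ell(u)$. Hence $b_m \lesssim 0$ by Lemma~\ref{lem:excess}.
  For $j > m$ we have $\lambda_1(u_j) \le a_{j-1} + M$, so the same lemma gives $a_j
  \le \max(a_{j-1}, \ell(u)) + K'$. Therefore $b_j - b_{j-1} \le \min(K', a_j -
  a_{j-1})$. Summing over $j$ and using $a_n = \lambda_1(u)$, we get $\lambda_2(u) -
  \ell(u) \le b_m \lesssim 0$.

  Finally take $\lambda = \max(0, \lambda_2 - C)$ for a large enough constant $C$.
\end{proof}

\section{Determinization of visibly pushdown transducers}
\label{sec:decision}

We can now put together the results of Section~\ref{sec:main}.

\begin{thm}
  \label{thm:characterization}
  The function computed by a guided functional visibly pushdown transducer is
  determinizable if and only if \textup{(H)} and \textup{(R)} hold.
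\end{thm}
\begin{proof}
  We may assume that the domain is not empty. The conditions are necessary by
  Proposition~\ref{prop:necessary}. Suppose that they hold, and let $\lambda$ be
  given by Proposition~\ref{prop:safe}.

  For $ua \in P$, let $\theta(ua)$ be the factor of $\Lambda(ua)$ that occupies the
  positions $\lambda(u)+1$ to $\lambda(ua)$. For $w \in \dom f$, let $\sigma(w)$ be
  $f(w)$ without its first $\lambda(w)$ letters. Both words are well defined because
  $\lambda \le \ell$, and
  \[
    f(w) = \theta(w_{\le 1})\, \theta(w_{\le 2}) \cdots \theta(w)\, \sigma(w).
  \]
  The function $\theta$ takes finitely many values, each on a regular set by
  Lemma~\ref{lem:letters}. The same is true of $\sigma$. Indeed accepting runs are
  rigid, so $|\sigma(w)|$ is bounded and is definable by Lemma~\ref{lem:counts}(2),
  and the last letters of $f(w)$ can be read off an accepting run.

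  Take the product of deterministic automata for $\dom f$ and for all these regular
  sets. Label each transition with the value of $\theta$ indicated by the state it
  enters, or with $\varepsilon$ if there is none. Label each final state with the
  value of $\sigma$ it indicates. This deterministic transducer computes $f$.
\end{proof}

To test the two conditions, we locate mismatches between outputs by counting
letters. This technique goes back to Gurari and Ibarra \cite{GI83}, and is applied
to visibly pushdown transducers in \cite{FGRS19}.

\begin{lem}
  \label{lem:parikh}
  The following problem is in NP. The input is a pushdown automaton and a system of
  linear constraints, with coefficients in binary. The variables of the system range
  over $\N$; they include the numbers of occurrences of the letters in an accepted
  word, and two variables $n$ and $k$. The question is whether, for some value of
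  $n$, there are solutions with arbitrarily large $k$.
\end{lem}
\begin{proof}
  The letter counts of the accepted words are defined by an existential Presburger
  formula that can be computed in polynomial time \cite{VSS05}. Conjoin it with the
  system and guess one term of the disjunctive normal form. With slack variables,
  this term is a system $Az = b$ over $\N$. By Dickson's lemma, it has solutions
  with a fixed $n$ and arbitrarily large $k$ if and only if it has a solution and
  $Az = 0$ has one with $n = 0$ and $k > 0$. Both are instances of integer
  programming, which is in NP.
\end{proof}

The whole procedure is summarized by Algorithm~\ref{alg:decision} in the appendix.

\begin{thm}
  \label{thm:decision}
  Whether a functional visibly pushdown transducer is equivalent to a deterministic
  one is decidable in coNP. When it is, such a deterministic transducer can be
  computed.
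\end{thm}
\begin{proof}
  Make the transducer guided by Lemma~\ref{lem:guided}. We show that the failure of
  (H) or (R) can be certified in NP.

  \emph{Rigid states.} The language $O(s)$ has a context-free grammar of polynomial
  size. Let $d_0$ be given by Lemma~\ref{lem:period}. The state $s$ is rigid exactly
  when, for arbitrarily large $k$, there are $\omega \in O(s)$ and positions $i$ and
  $i'$ such that
  \[
    \omega[i] \neq \omega[i'], \qquad i' = i + d_0, \qquad k \le i, \qquad k \le
    |\omega| - i'.
  \]
  A pushdown automaton can generate $\omega$, guess two positions that hold
  different letters, and record $i$, $i'$ and $|\omega|$ as numbers of letters. So
  rigidity is in NP by Lemma~\ref{lem:parikh}, taking $n = 0$.

  \emph{Condition} (H). Let $\rho$ be a run on $u$, and let $k \ge 0$. Then
  $\lag(\rho) > k$ if and only if there are $uv \in \dom f$ and $i$ such that
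  \begin{equation}
    \label{eq:mismatch}
    i \le |\rho| - k, \qquad i \le |f(uv)| + 1, \qquad \out(\rho)[i] \neq f(uv)[i].
  \end{equation}
  Indeed, if $\lag(\rho) > k$ we can take $i = \ell(u) + 1$. Conversely
  \eqref{eq:mismatch} forces $\ell(u) < i$, since one of $\out(\rho)$ and
  $\Lambda(u)$ is a prefix of the other.

  A pushdown automaton of polynomial size guesses $uv$. On $u$ it simulates both
  $\rho$ and the beginning of an accepting run $\rho'$, with pairs of stack symbols,
  and on $v$ it simulates $\rho'$ alone. It guesses a position $i$ of $\out(\rho)$
  and a position $i'$ of $f(uv)\$$ that hold different letters. It records $i$,
  $i'$, $|\rho|$ and the numbers of calls and of returns in $u$ as numbers of
  letters. Add the constraints that $i = i'$, that $i \le |\rho| - k$, and that $n$
  is the height of $u$. This instance of Lemma~\ref{lem:parikh} is positive exactly
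  when (H) fails.

  \emph{Condition} (R). Guess a set $S$ of states and certify that they are all
  rigid. Use the same automaton, but also check that every pending call of $\rho$
  enters a state of $S$. These calls are the ones whose stack symbols are pushed
  during $u$ and popped during $v$. Replace the constraint on $n$ by $n = 0$. For
  some guess of $S$ this instance is positive exactly when (R) fails.

  Finally, equivalence of functional visibly pushdown transducers is decidable
  \cite{FRRST18}, and labels of final states can be simulated by an end marker. When
  a deterministic transducer exists it can thus be found by enumeration.
\end{proof}

Two other conventions appear in the literature, and both reduce to ours.

\begin{cor}
  \label{cor:variants}
  Theorem~\ref{thm:decision} still holds
  \begin{enumerate}
  \item if inputs may have unmatched calls and returns, acceptance being by final
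    state with any stack;
  \item if the deterministic transducer may not label its final states.
  \end{enumerate}
\end{cor}
\begin{proof}
  (1) A transducer can keep track of whether its stack is empty, so unmatched
  returns can be renamed as new internal letters. Now add internal letters $\#$, $0$
  and $1$ and a return $\bar r$. For $w \in \dom f$ of height $n$ and $z \in
  \{0,1\}^*$, set $f'(w \# z \bar r^n) = f(w) \bar z$, where $\bar z$ is a copy of
  $z$ over two new output letters. The function $f'$ is defined on hedges, has a
  transducer of polynomial size, and is determinizable if $f$ is.

  Conversely, let $\D$ be a deterministic transducer for $f'$ with $N$ states. After
  $w\#$, two distinct words $z$ and $z'$ of length $N$ lead $\D$ to the same state,
  and they can be chosen from the state reached after $w$. What $\D$ writes after
  them is a common suffix of $f(w)\bar z$ and $f(w)\bar z'$, so it is shorter than
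  $N$. Hence $\D$ has written all of $f(w)$ after $w \# z$. The part of $f(w)$ that is
  missing after $w$ is thus the longest prefix over $\Sigma$ of the output on $\# z$,
  which depends only on the state reached after $w$. Use it as the label of this
  state, and take the product with a deterministic automaton for $\dom f$.

  (2) Two further conditions are necessary: $f(e) = \varepsilon$ if $e \in \dom f$,
  and $f(w)$ is a prefix of $f(wv)$ whenever both are defined. They can be tested in
  coNP by looking for a mismatch as above. When they hold, a deterministic transducer
  can write its final label as soon as the input read so far is in $\dom f$. It then
  remembers by how many letters it is ahead, a bounded number, and skips these letters
  in its later outputs.
\end{proof}

\section{Summary and future work}
\label{sec:conclusion}

We have shown that determinizability of functional visibly pushdown transducers is
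decidable. The lag of a run must be bounded at each height. It must also be bounded
uniformly, except while the run is inside a call whose possible outputs are
quasi-periodic. Since the left-gcd of the outputs cannot in general be written by a
transducer, the proof takes left-gcds of their lengths instead, and uses the
left-gcd of the words only as an upper bound.

We do not know whether coNP is optimal; for finite transducers the problem can be
solved in polynomial time \cite{WK95}. We also give no bound on the size of the
deterministic transducer, for which the constants of Section~\ref{sec:main} would
have to be made explicit.

Two extensions seem worth studying. One is to start from a two-way visibly pushdown
transducer, for which the checkpoints of Lemma~\ref{lem:letters} are no longer
supplied by a one-way run. The other is to allow outputs in the more general monoids
of \cite{Ari25}. In a trace monoid, for instance, output can be postponed through
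commutation as well as through periodicity, and rigidity would have to account for
both.

\begin{thebibliography}{FRRST18}

\bibitem[AAS26]{AAS26}
S.~Almagor, G.~Arbel and S.~Sheinvald.
Determinization of min-plus weighted automata is decidable.
In \emph{SODA}, 2026.

\bibitem[AM09]{AM09}
R.~Alur and P.~Madhusudan.
Adding nesting structure to words.
\emph{Journal of the ACM}, 56(3), 2009.

\bibitem[Ari25]{Ari25}
Q.~Aristote.
Active learning of deterministic transducers with outputs in arbitrary monoids.
\emph{Logical Methods in Computer Science}, 21(4), 2025. arXiv:2410.01590.

\bibitem[BP16]{BP16}
A.~Boiret and R.~Palenta.
Deciding equivalence of linear tree-to-word transducers in polynomial time.
In \emph{DLT}, 2016.

\bibitem[BS23]{BS23}
J.~P. Bell and D.~Smertnig.
Computing the linear hull: Deciding Deterministic? and Unambiguous? for weighted
automata over fields.
In \emph{LICS}, 2023.

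\bibitem[Cho77]{Cho77}
C.~Choffrut.
Une caract\'erisation des fonctions s\'equentielles et des fonctions
sous-s\'equentielles en tant que relations rationnelles.
\emph{Theoretical Computer Science}, 5(3), 1977.

\bibitem[CRT15]{CRT15}
M.~Caralp, P.-A. Reynier and J.-M. Talbot.
Trimming visibly pushdown automata.
\emph{Theoretical Computer Science}, 578, 2015.

\bibitem[DFS21]{DFS21}
F.~D\"orband, T.~Feller and K.~Stier.
Sequentiality of group-weighted tree automata.
In \emph{LATA}, 2021.

\bibitem[FGRS13]{FGRS13}
E.~Filiot, O.~Gauwin, P.-A. Reynier and F.~Servais.
From two-way to one-way finite state transducers.
In \emph{LICS}, 2013.

\bibitem[FGRS19]{FGRS19}
E.~Filiot, O.~Gauwin, P.-A. Reynier and F.~Servais.
Streamability of nested word transductions.
\emph{Logical Methods in Computer Science}, 15(2), 2019. Conference version in
\emph{FSTTCS}, 2011.

\bibitem[FRRST18]{FRRST18}
E.~Filiot, J.-F. Raskin, P.-A. Reynier, F.~Servais and J.-M. Talbot.
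Visibly pushdown transducers.
\emph{Journal of Computer and System Sciences}, 97, 2018.

\bibitem[FW65]{FW65}
N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
\emph{Proceedings of the American Mathematical Society}, 16, 1965.

\bibitem[Ger18]{Ger18}
S.~Gerdjikov.
A general class of monoids supporting canonisation and minimisation of
(sub)sequential transducers.
In \emph{LATA}, 2018.

\bibitem[GI83]{GI83}
E.~M. Gurari and O.~H. Ibarra.
A note on finite-valued and finitely ambiguous transducers.
\emph{Mathematical Systems Theory}, 16, 1983.

\bibitem[VSS05]{VSS05}
K.~N. Verma, H.~Seidl and T.~Schwentick.
On the complexity of equational Horn clauses.
In \emph{CADE}, 2005.

\bibitem[WK95]{WK95}
A.~Weber and R.~Klemm.
Economy of description for single-valued transducers.
\emph{Information and Computation}, 118(2), 1995.

\end{thebibliography}

\appendix
\section{The decision procedure}

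\begin{algorithm}[H]
  \caption{Certifying in NP that a transducer is not determinizable}
  \label{alg:decision}
  \begin{algorithmic}[1]
    \REQUIRE a functional visibly pushdown transducer $\T$
    \ENSURE some execution accepts if and only if $\T$ is not determinizable
    \STATE make $\T$ guided (Lemma~\ref{lem:guided})
    \STATE guess which of (H) and (R) fails
    \IF{the guess is (H)}
      \STATE certify that \eqref{eq:mismatch} holds for arbitrarily large $k$ at
      some fixed height (Lemma~\ref{lem:parikh})
    \ELSE
      \STATE guess a set $S$ of states
      \FOR{$s \in S$}
        \STATE compute $d_0$ for $O(s)$ (Lemma~\ref{lem:period})
        \STATE certify that $s$ is rigid (Lemma~\ref{lem:parikh})
      \ENDFOR
      \STATE certify that \eqref{eq:mismatch} holds for arbitrarily large $k$ with
      runs whose pending calls all enter $S$ (Lemma~\ref{lem:parikh})
    \ENDIF
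    \STATE accept if all the certificates are valid
  \end{algorithmic}
\end{algorithm}

\end{document}
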